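\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Genus and area bounds for CMC surfaces]
{A short proof of the genus and area bounds for constant mean curvature
surfaces with bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saturnino proved that the index and area of an embedded CMC surface in a closed
Riemannian 3-manifold bound its genus, whatever its mean curvature. We derive
this, with a bound linear in each of the two quantities, by inserting explicit
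test functions in the second variation. We also give a direct proof of his area
bound in manifolds with finite fundamental group. Neither argument takes a limit
of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed two-sided surface $\Sigma$ of constant mean curvature (CMC) in
a closed Riemannian 3-manifold $(M,g)$. Write $|\Sigma|$ for its area, $N$ for
its unit normal and $A=-\nabla N$ for its shape operator, with $N$ chosen so
that $H=\operatorname{tr}A\ge0$. The (strong) \textit{index} of $\Sigma$ is the
largest dimension of a subspace of $C^\infty(\Sigma)$, or equivalently of
$W^{1,2}(\Sigma)$, on which
\[
Q(u,u)=\int_\Sigma|\nabla u|^2-\big(|A|^2+\Ric(N,N)\big)u^2
\]
is negative definite. A one-sided CMC surface is minimal, and its index is
defined in the same way using sections of the normal bundle.

Chodosh, Ketover and Maximo \cite{CKM} described how minimal surfaces of bounded
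index degenerate, and deduced that index and area control the topology.
Saturnino \cite{Sat} carried their analysis over to CMC surfaces. We give short
proofs of his two main theorems, in the following quantitative form.

\begin{theorem}\label{thm: genus}
For each closed Riemannian 3-manifold $(M,g)$ there is a constant $C$ such that
every closed connected embedded CMC surface $\Sigma\subset M$ of index $I$
satisfies
\[
\genus(\Sigma)\le C(I+1)(|\Sigma|+1).
\]
\end{theorem}

\begin{theorem}\label{thm: area}
For each closed Riemannian 3-manifold $(M,g)$ with finite fundamental group
there is a constant $C$ such that every closed connected embedded CMC surface
$\Sigma\subset M$ of index $I$ and mean curvature $H>0$ satisfies
\[
|\Sigma|\le\frac{C(I+1)^2}{H(1+H)},\qquad
\genus(\Sigma)\le C(I+1)^3\Big(1+\frac1H\Big).
\]
\end{theorem}

These bounds increase with $I$ and $|\Sigma|$ and decrease with $H$, so they
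contain Theorems 2 and 3 of \cite{Sat}.

Several other approaches are available. Bourni, Sharp and Tinaglia \cite{BST}
independently obtained the qualitative statements for fixed $H>0$, using a
bubbling analysis for the genus. For bounded $H$, Meeks and P\'erez \cite{MP}
deduce a genus bound from their hierarchy structure theorem. For minimal
surfaces the inequality in Theorem \ref{thm: genus} is due to Song \cite{Song},
after work of Maximo \cite{Max}.

Closest to our proof of Theorem \ref{thm: genus} are two spectral estimates.
Kokarev \cite{Kok} bounds the integral of a potential by the index of its
Schr\"odinger operator times the Willmore energy, and Theorem
\ref{thm: total curvature} below is an inequality of this type. His proof rests
on the decomposition of a measure into annuli due to Korevaar \cite{Kor} and
Grigor'yan, Netrusov and Yau \cite{GNY}. More recently, Caniato \cite{Can} proved
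the sharper, additive bound $\genus(\Sigma)\le C(I+|\Sigma|)$ for minimal
surfaces, by a spectral inequality that also applies to CMC surfaces. He uses
projective curves of controlled degree, a balancing theorem for measures on
projective space, and a localization argument for nonorientable surfaces. We need
neither the decomposition theorem nor the projective geometry. They are replaced
by the half-page construction in Subsection \ref{subsec: proof}, which is the
main point of this note.

Throughout, surfaces are closed, connected and embedded unless we say otherwise.
We fix an isometric embedding $M\subset\R^m$. The open balls of $\R^m$ are
denoted by $B=B(p,r)$, and $3B=B(p,3r)$. The letters $C$ and $c$ stand for
positive constants that depend only on $(M,g)$ and may change from line to line.
Under any of the usual conventions for nonorientable surfaces
$\genus(\Sigma)\le2-\chi(\Sigma)$, and it is $2-\chi(\Sigma)$ that we estimate.

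\subsection{Outline of the proofs of the main theorems}
By the monotonicity formula, the cutoff function of a ball has Dirichlet energy
at most $C(1+H^2)|\Sigma|$ on $\Sigma$, whatever the radius. We pick an almost
smallest ball holding a prescribed amount of $\int|A|^2$, delete its triple, and
repeat. Each ball gives a test function, which we cut off along the earlier
balls. A single one of these functions may have many holes and hence large
energy, a difficulty that \cite{GNY} avoids by producing annuli. However, the
functions live on disjoint sets, so each cutoff is paid for only once in the
\emph{sum} of their energies. Half of them are therefore destabilizing. With
Gauss--Bonnet this proves Theorem \ref{thm: genus} for bounded $H$. For large
$H$ the index alone bounds the genus, by a short computation of Aiex and Hong
\cite{AH} which we reproduce.

For Theorem \ref{thm: area} we choose one scale at which the unstable balls hold
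at most half of the area. From the other half we draw disjoint segments of
definite length into the mean convex side, and we compare volumes. The idea of
combining monotonicity with a one-sided neighborhood is taken from \cite{BST},
where the neighborhood comes from work of Meeks and Tinaglia \cite{MT}. Here the
segments come from a single barrier, which also gives the dependence on $I$
and $H$.

\subsection{Outline of the paper}
Section \ref{sec: curvature} bounds the total curvature and Section
\ref{sec: large H} treats large mean curvature. Nothing else is needed for
Theorem \ref{thm: genus}. Section \ref{sec: stable} prepares for Theorem
\ref{thm: area}, and both theorems are proved in Section \ref{sec: proofs}. A
routine computation with graphs is left to Appendix \ref{app: graphs}.

\section{Total curvature bounds for CMC surfaces with finite index}
\label{sec: curvature}

\begin{theorem}\label{thm: total curvature}
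A CMC surface $\Sigma\subset M$ of index $I$ satisfies
\[
\int_\Sigma|A|^2\le C(I+1)(1+H^2)|\Sigma|.
\]
\end{theorem}

We prove this in Subsection \ref{subsec: proof}. The Gauss curvature $K$ of
$\Sigma$ is given by
\begin{equation}\label{eq: Gauss}
2K=2\sec_M(T\Sigma)+H^2-|A|^2,
\end{equation}
so the Gauss--Bonnet formula gives:

\begin{corollary}\label{cor: genus}
A CMC surface $\Sigma\subset M$ of index $I$ satisfies
\[
-\chi(\Sigma)\le C(I+1)(1+H^2)|\Sigma|.
\]
\end{corollary}

\subsection{Area of $\Sigma$ in a ball}
We recall Simon's form of the monotonicity formula \cite{Sim}, with its proof.

\begin{lemma}\label{lemma: area ratio}
There is $\Theta=C(1+H^2)|\Sigma|$ such that $|\Sigma\cap B(p,r)|\le\Theta r^2$
for all $p\in\R^m$ and $r>0$.
\end{lemma}

\begin{proof}
Let $\vec H$ be the mean curvature vector of $\Sigma$ in $\R^m$, so that
$|\vec H|^2\le H^2+C$. We may assume that $p=0$ and, approximating $r$ from
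below, that $\Sigma\cap\partial B(0,r)$ has zero area. For the Lipschitz field
$Y(x)=x/\max\{|x|,r\}^2$ the first variation formula reads
\[
\int_\Sigma\dv_\Sigma Y+\langle\vec H,Y^\perp\rangle=0 .
\]
Inside the ball $\dv_\Sigma Y=2r^{-2}$ and $|Y|\le r^{-1}$, so the integrand is
at least $r^{-2}-|\vec H|^2/4$. Outside it $\dv_\Sigma Y=2|Y^\perp|^2$, so the
integrand is at least $-|\vec H|^2/4$. Hence
$r^{-2}|\Sigma\cap B(0,r)|\le\frac14\int_\Sigma|\vec H|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: total curvature}}\label{subsec: proof}
Suppose first that $\Sigma$ is two-sided. Fix $\kappa\ge0$ with
$\Ric\ge-\kappa g$, and enlarge the constant in $\Theta$ so that
$\kappa|\Sigma|\le\Theta$. By the usual packing argument, a ball of radius $3r$
in $\R^m$ is covered by $D=13^m$ balls of radius $r/2$. Set
\[
k=I+1,\qquad T=19\,\Theta,\qquad \mu(E)=\int_{\Sigma\cap E}|A|^2 .
\]
It is enough to show that $\mu(\R^m)<2kDT$. Assume the opposite.

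\smallskip
\textit{The balls.} We choose $B_j=B(p_j,r_j)$ for $j=1,\dots,2k$ so that
\begin{equation}\label{eq: balls}
\mu_j(B_j)\ge T,\qquad\mu_j(3B_j)\le DT,
\end{equation}
where $\mu_j$ is the restriction of $\mu$ to the complement of
$3B_1\cup\dots\cup3B_{j-1}$. Once $B_1,\dots,B_{j-1}$ are chosen, the total mass
of $\mu_j$ is at least $2kDT-(j-1)DT\ge T$. So a ball containing $\Sigma$ has
$\mu_j$-mass at least $T$. All sufficiently small balls have mass less than $T$,
by Lemma \ref{lemma: area ratio} and because $|A|$ is bounded on $\Sigma$. Hence
there is a least $r_j\in\{2^l:l\in\mathbb Z\}$ such that some ball $B_j$ of
radius $r_j$ has $\mu_j(B_j)\ge T$. Every ball of radius $r_j/2$ has
$\mu_j$-mass less than $T$, and \eqref{eq: balls} follows.

\smallskip
\textit{The test functions.} Let $h_j$ be the function $|x-p_j|/r_j-2$ on
$\Sigma$, truncated to take values in $[-1,1]$. It equals $-1$ on $B_j$ and $1$
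outside $3B_j$, and $|\nabla h_j|\le1/r_j$. By Lemma \ref{lemma: area ratio},
$\int_\Sigma|\nabla h_j|^2\le9\Theta$. Define
\[
f_j=\max\big\{0,\ \min\{h_1,\dots,h_{j-1},-h_j\}\big\}.
\]
Then $0\le f_j\le1$, and $f_j=1$ on $B_j\setminus(3B_1\cup\dots\cup3B_{j-1})$.
Thus
\begin{equation}\label{eq: mass}
\int_\Sigma|A|^2f_j^2\ge\mu_j(B_j)\ge T.
\end{equation}
The sets $\{f_j>0\}$ are pairwise disjoint: for $i<j$ we have $h_i<0$ where
$f_i>0$, and $h_i>0$ where $f_j>0$.

Two Lipschitz functions have the same gradient almost everywhere on the set where
they agree. So at almost every point at most one of the $\nabla f_j$ is nonzero,
and that one equals $\pm\nabla h_i$ for some $i$. It follows that
$Q(f_i,f_j)=0$ for $i\ne j$, and that
\[
\sum_{j=1}^{2k}\int_\Sigma\big(|\nabla f_j|^2+\kappa f_j^2\big)
\le\sum_{i=1}^{2k}\int_\Sigma|\nabla h_i|^2+\kappa|\Sigma|
\le18k\Theta+\Theta\le kT .
\]
At least $k$ of the $2k$ terms on the left are therefore smaller than $T$. By
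\eqref{eq: mass}, the corresponding functions have $Q(f_j,f_j)<0$. Hence
$I\ge k$, which is absurd.

\smallskip
If $\Sigma$ is one-sided, fix a power of two $\rho=\rho(M)$ so small that each
set $M\cap B(p,3\rho)$ lies in a simply connected open subset of $M$. In such a
subset $\Sigma$ has a unit normal, because it is embedded. Cover $M$ by $C$ balls
of radius $\rho$, and run the argument with $\mu$ restricted to one of them. Now
$r_j\le\rho$, so $f_j$ times a unit normal on $\Sigma\cap3B_j$ is a section of
the normal bundle. We reach the same contradiction unless the restricted measure
has mass less than $2kDT$, and we sum over the cover. \qed

\section{Surfaces with large mean curvature}\label{sec: large H}

The next result is essentially that of Aiex and Hong \cite{AH}, who follow Ros
\cite{Ros} in testing $Q$ with the coordinates of a harmonic vector field $X$.
They pair $X$ with its rotation by a right angle. To avoid assuming
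orientability, we pair it with the bivector $N\wedge X$ used in \cite{Savo,ACS}.

\begin{proposition}\label{prop: large H}
There is $H_0=H_0(M,g)$ such that a CMC surface $\Sigma\subset M$ of index $I$
with $H>H_0$ has $b_1(\Sigma;\R)\le nI$, where $n=m(m+1)/2$.
\end{proposition}

\begin{proof}
For a vector field $X$ on $\Sigma$ dual to a harmonic 1-form, let
\[
\Phi=(X,\,N\wedge X):\Sigma\to\R^m\oplus\Lambda^2\R^m=\R^n,
\qquad|\Phi|^2=2|X|^2 .
\]
Let $e_1,e_2$ be an orthonormal tangent frame. The component of $d\Phi(e_i)$ in
$TM\oplus\Lambda^2TM$ is
\[
\big(\nabla_{e_i}X+\langle Ae_i,X\rangle N,\ \
N\wedge\nabla_{e_i}X-Ae_i\wedge X\big),
\]
where $\nabla$ is the connection of $\Sigma$. The orthogonal component comes from
the second fundamental form of $M\subset\R^m$ and has norm at most $C|X|$. Since
$\langle Ae_i,X\rangle^2+|Ae_i\wedge X|^2=|Ae_i|^2|X|^2$, we get
\[
|d\Phi|^2\le2|\nabla X|^2+(|A|^2+C)|X|^2 .
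\]
Bochner's formula $\int_\Sigma|\nabla X|^2=-\int_\Sigma K|X|^2$ and
\eqref{eq: Gauss} now give, for a suitable constant $H_0>0$,
\begin{equation}\label{eq: harmonic}
\sum_{a=1}^nQ(\Phi^a,\Phi^a)\le\int_\Sigma(C-2K-|A|^2)|X|^2
\le(H_0^2-H^2)\int_\Sigma|X|^2 .
\end{equation}
The fields $X$ form a space of dimension $b_1(\Sigma;\R)$. If this exceeds $nI$,
there is an $X\ne0$ for which every $\Phi^a$ is $L^2$-orthogonal to the $I$
eigenfunctions of $Q$ with negative eigenvalue. The left side of
\eqref{eq: harmonic} is then nonnegative, so $H\le H_0$.
\end{proof}

\section{Picture away from unstable balls}\label{sec: stable}

\subsection{Stable points}
An open subset of a two-sided CMC surface is \textit{stable} if $Q(u,u)\ge0$ for
all $u$ compactly supported in it. We will use the standard curvature estimate
for stable surfaces. It goes back to Schoen in the minimal case, and the version
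below, which is uniform in $H$, is due to Rosenberg, Souam and Toubiana.

\begin{theorem}[{\cite[Main Theorem]{RST}}]\label{thm: RST}
There are $C_0>0$ and $r_0\in(0,1]$, depending only on $(M,g)$, such that on
every stable two-sided CMC surface $S$ in $M$, possibly with boundary,
\[
|A|(x)\le\frac{C_0}{\min\{d_S(x,\partial S),r_0\}} .
\]
\end{theorem}

Let $G_r$ be the closed set of points $x\in\Sigma$ such that $\Sigma\cap B(x,r)$
is stable.

\begin{lemma}\label{lemma: stable points}
Let $\Sigma\subset M$ be a two-sided CMC surface of index $I$, and let
$0<r\le r_0$.
\begin{enumerate}
\item The set $\Sigma\setminus G_r$ is covered by at most $I$ balls of
radius $2r$.
\item Every $x\in G_r$ satisfies
\begin{equation}\label{eq: good}
|A|\le2C_0/r\quad\text{on the intrinsic ball of radius $r/2$ about $x$.}
\end{equation}
\item The set $U$ of points of $M$ within distance $(1+H)^{-1}$ of $\Sigma$ has
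\[
\vol(U)\le C(I+1)(1+H)^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A family of disjoint balls $B(x_i,r)$ with $x_i\in\Sigma\setminus G_r$ has at
most $I$ members. Doubling the balls of a maximal family proves (1). Theorem
\ref{thm: RST} gives (2).

If $H<4C_0/r_0$, then (3) follows from $\vol(U)\le\vol(M)$. Otherwise take
$r=4C_0/H$. Since $|A|\ge H/\sqrt2$, no point satisfies \eqref{eq: good}, so
$G_r$ is empty. By (1), $U$ is covered by $I$ balls of radius $C/(1+H)$, and each
of these meets $M$ in volume at most $C(1+H)^{-3}$.
\end{proof}

\subsection{Segments on the mean convex side}\label{subsec: segments}
Assume now that $\pi_1(M)$ is finite and that $H>0$. Let $S$ be a component of
the preimage of $\Sigma$ in the universal cover $\tilde M$, which is closed. As
$\tilde M$ is simply connected, $\tilde M\setminus S$ has two components, one on
each side of $S$. Let $\Omega$ be the one into which $N$ points.

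Fix, independently of $\Sigma$, finitely many charts of $\tilde M$ onto the ball
of radius $3$ in $\R^3$ whose unit balls cover $\tilde M$. We only work within
radius $2$, where $g$ is comparable to the Euclidean metric and has bounded
derivatives. In a chart, $\nu$ denotes the Euclidean unit normal of $S$ pointing
into $\Omega$.

\begin{lemma}\label{lemma: segments}
Suppose that $x\in S$ lies in the unit ball of a chart and satisfies
\eqref{eq: good} for some $r\le r_0$. Let $e\in\R^3$ be a unit vector with
$e\cdot\nu(x)\ge1/2$. Then $x+te\in\Omega$ for $0<t<c_0Hr^2$, where
$c_0=c_0(M,g)>0$.
\end{lemma}

\begin{proof}
Take Euclidean coordinates $(z,t)\in\R^2\times\R$ with $x=0$ and $e=(0,1)$. By
Lemma \ref{lemma: graphs}, a neighborhood of $x$ in $S$ is the graph of a
function $u$ on $\{|z|<2\rho\}$, where $\rho=c_1r$, and the graphs of
\[
u_s(z)=u(z)+s(\rho^2-|z|^2),\qquad|z|\le\rho,\quad0\le s\le s_0=c_2H,
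\]
have positive mean curvature with respect to the upward normal. Since $S$ is
embedded, there is an $\epsilon>0$ such that the layer
$\{|z|\le\rho,\ u<t<u+\epsilon\}$ lies in $\Omega$. For $s>0$ the lens
\[
L_s=\{(z,t):|z|<\rho,\ u(z)<t<u_s(z)\}
\]
is connected and meets the layer. So it lies in $\Omega$ if it misses $S$.

Suppose that $L_{s_0}$ meets $S$, and let $s\in(0,s_0)$ be the largest value for
which $L_s$ misses $S$. Taking a limit of points of $S\cap L_{s'}$ as
$s'\downarrow s$, we find $y\in S$ on the graph of $u_s$. This point is at height
at least $\epsilon$ above the graph of $u$, so it lies over $\{|z|<\rho\}$. Thus
$S$ touches the graph of $u_s$ from above at an interior point, and its mean
curvature at $y$ with respect to the upward normal is positive. But
$L_s\subset\Omega$ lies just below $y$. Hence $N(y)$ points down and this mean
curvature is $-H$, a contradiction.

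Therefore $L_{s_0}\subset\Omega$, and we can take $c_0=c_1^2c_2$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: genus}}
Let $H_0$ be the constant of Proposition \ref{prop: large H}.

\smallskip
\textbf{Case 1:} $H\le H_0$. Corollary \ref{cor: genus} gives
$2-\chi(\Sigma)\le2+C(I+1)|\Sigma|$.

\smallskip
\textbf{Case 2:} $H>H_0$. Proposition \ref{prop: large H} gives
$2-\chi(\Sigma)\le1+b_1(\Sigma;\R)\le1+nI$. \qed

\subsection{Proof of Theorem \ref{thm: area}}
By Corollary \ref{cor: genus}, the genus bound follows from the area bound. Set
\[
r=\frac{\varepsilon}{(1+H)\sqrt{I+1}},\qquad
\delta=c_0Hr^2\le\frac{c_0\varepsilon^2}{1+H}.
\]
For $\varepsilon\le r_0$, Lemmas \ref{lemma: area ratio} and
\ref{lemma: stable points}(1) give
\[
|\Sigma\setminus G_r|\le4I\Theta r^2\le C\varepsilon^2|\Sigma| .
\]
Fix $\varepsilon=\varepsilon(M,g)$ so small that $|G_r|\ge|\Sigma|/2$, and that
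in each chart a segment of Euclidean length $\delta$ starting in the unit ball
has $g$-length at most $(1+H)^{-1}$.

Take $S$ and $\Omega$ as in Subsection \ref{subsec: segments}. Since $S$ covers
$\Sigma$, the preimage of $G_r$ in $S$ has area at least $|\Sigma|/2$, and its
points satisfy \eqref{eq: good}. Every unit vector $\nu\in\R^3$ has
$e\cdot\nu\ge1/2$ for one of the six signed coordinate vectors $e$. So there are
a chart, a vector $e$ and a measurable subset $G$ of this preimage such that $G$
lies in the unit ball of the chart, $e\cdot\nu\ge1/2$ on $G$, and
$|G|\ge c|\Sigma|$.

By Lemma \ref{lemma: segments}, the segments $\{x+te:0<t<\delta\}$ with $x\in G$
lie in $\Omega$. They are pairwise disjoint, for otherwise one of them would
contain the starting point of another, which belongs to $S$. So
$(x,t)\mapsto x+te$ is injective on $G\times(0,\delta)$. Its Euclidean Jacobian
is $e\cdot\nu\ge1/2$, and its image projects into the set $U$ of Lemma
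\ref{lemma: stable points}(3). Hence
\[
c\,\delta\,|\Sigma|\le|\pi_1(M)|\vol(U)\le\frac{C(I+1)}{(1+H)^3}.
\]
Substituting the value of $\delta$ gives
$|\Sigma|\le C(I+1)^2/\big(H(1+H)\big)$. \qed

\appendix

\section{Bending a CMC graph}\label{app: graphs}

\begin{lemma}\label{lemma: graphs}
Let $x$, $r$ and $e$ be as in Lemma \ref{lemma: segments}, and take Euclidean
coordinates $(z,t)$ with $x=0$ and $e=(0,1)$. There are $c_1,c_2>0$ depending
only on $(M,g)$ such that, with $\rho=c_1r$:
\begin{enumerate}
\item A neighborhood of $x$ in $S$ is the graph of a function $u$ on
$\{|z|<2\rho\}$, along which $N$ is the upward normal.
\item For $0\le s\le c_2H$, the graph of $u_s=u+s(\rho^2-|z|^2)$ over
$\{|z|\le\rho\}$ stays within radius $2$ in the chart and has positive mean
curvature with respect to $g$ and the upward normal.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euclidean second fundamental form of $S$ is at most $C(1+|A|)$. By
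\eqref{eq: good} it is at most $C/r$ within intrinsic distance $cr$ of $x$, and
after decreasing $c$ we have $e\cdot\nu\ge1/4$ there. On this region the
projection to the $z$-plane is a local diffeomorphism that shortens curves by a
factor of at most $4$. Lifting radial segments proves (1) for small $c_1$, with
\[
u(0)=0,\qquad|\partial u|\le4,\qquad|\partial^2u|\le C/r .
\]

Since $H\le\sqrt2|A|(x)\le3C_0/r$, for $c_2\le1$ and $c_1$ small we have
$s\rho\le1$. Then $|\partial u_s|\le6$, and the graphs stay within radius $2$.
The mean curvature of the graph of a function $w$ has the form
\[
\mathcal M[w]=a^{ij}(z,w,\partial w)\,\partial_{ij}w+b(z,w,\partial w),
\]
where $(a^{ij})$ is positive definite. In the range just described, $a^{ij}$ and
$b$ are bounded in $C^1$, uniformly in $x$ and $e$. We have $\mathcal M[u]=H$
and
\[
|u_s-u|\le s\rho^2,\qquad|\partial u_s-\partial u|\le2s\rho,\qquad
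\partial_{ij}u_s-\partial_{ij}u=-2s\delta_{ij}.
\]
As $\rho\le r\le1$, it follows that
\[
|\mathcal M[u_s]-H|\le Cs+C(1+|\partial^2u|)\,s\rho\le C_1s
\]
with $C_1=C_1(M,g)$. Any $c_2<\min\{1,1/C_1\}$ gives (2).
\end{proof}

\end{document}
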